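\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}

\title{Exact degree growth of the lattice Boussinesq equations\\ on a $3\times3$ stencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the degree growth of the regular, modified and Schwarzian lattice
Boussinesq equations in one-component form. For each equation we find in closed
form the degree of every iterate in every initial value. The linear and quadratic
laws that Hietarinta fitted to numerical data follow from this. We also treat the
deformation of the modified equation in which the $x_{0,0}$ term is multiplied by
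$\kappa$. For every $\kappa\ne0,1$ the degrees have the same rational generating
function, and the algebraic entropy is $\log\lambda$, where $\lambda=2.283\ldots$
is the largest root of $\lambda^6-2\lambda^5-2\lambda^3+\lambda^2+1$. The proofs
use singularity patterns, several of which fill an infinite cone of the lattice.
\end{abstract}

\section{Introduction}

Among the indicators of discrete integrability, the growth of degrees under
iteration \cite{BV} is one of the easiest to apply. One computes some iterates,
cancels common factors and fits a formula to the degrees. A fit, however, cannot
exclude a new cancellation further out, and in the exponential case it often gives
the growth rate only approximately.

For equations on one quadrilateral of $\mathbb Z^2$ the degrees have been studied
in, e.g., \cite{TGR,Via,RT,HMW}. Halburd \cite{Hal} showed that the exact degrees
of a map can be found from its singularity patterns. Mase \cite{Mase} made this
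method rigorous for a class of scalar quad equations, using the infinite supply of
independent initial values. Takenawa \cite{Tak} has formulated the method in terms
of divisors for maps in any finite dimension, and maps with unconfined patterns
were treated in \cite{RGWMS}. For the Boussinesq equations the results known to us
are computational. They are due to Hietarinta \cite{Hie} for the one-component
equations on a $3\times3$ stencil, and to Gubbiotti \cite{Gub} for multi-component
systems. The quadratic growth observed in \cite{vdK} concerns a periodic reduction.

In this paper we prove the Boussinesq degree formulas of \cite{Hie} and refine them
to the degree in each separate initial value. We then find the exact degrees of a
non-integrable deformation, for which \cite{Hie} gives the estimate $2.283^k$. The
counting principle is that of Halburd and Mase. The new work lies in determining
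all the patterns, including unbounded two-dimensional ones, and in proving that
they never degenerate.

The equations and the results are given in Section~\ref{S:eq} and the method in
Section~\ref{S:method}. The confined patterns are derived from a bilinear form in
Section~\ref{S:tau}. The integrable equations are treated in Section~\ref{S:int}
and the deformation in Section~\ref{S:non}.

\section{Lattice equations and their initial data}\label{S:eq}

\subsection{Initial data configuration}

We call $n+m$ the \emph{layer} of the site $(n,m)$. Column $n$ and row $m$ consist
of the sites with that coordinate. The initial values are independent variables on
the staircase formed by layers $0,1,2,3$.

The degree of a rational function is the larger of the degrees of its numerator and
denominator in lowest terms. As in \cite{Hie} we use three kinds of initial data.
\begin{itemize}
\item \emph{Single $z$.} Let $z$ be one initial value, lying on layer $j$. With the
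origin moved to its site, put $G_j(s,t)=\sum\deg_z x_{n,m}\,s^nt^m$.
\item \emph{Linear initial values.} All initial values are generic linear functions
of one variable. The degree $d^{\rm lin}_k$ on layer $k$ is then the total degree.
\item \emph{Rational initial values.} All initial values are generic M\"obius
functions of one variable. The degree $d_k^{\rm rat}$ is then the sum of the degrees
in the separate initial values, so that
\begin{equation}\label{rat}
\sum_k d_k^{\rm rat}w^k=\sum_{j=0}^3w^jG_j(w,w).
\end{equation}
\end{itemize}

\subsection{The equations under study}

In local formulas we write only the shifts, $x_{21}=x_{n+2,m+1}$ etc. The parameters
are complex, with $PQ\neq0$ and $c:=P-Q\ne0$. Put
\begin{gather*}
u_{00}=x_{10}-x_{01},\qquad R_{00}=\frac{Px_{01}-Qx_{10}}{x_{10}-x_{01}},\\
\cQ_{00}=P(x_{11}-x_{01})(x_{00}-x_{10})-Q(x_{11}-x_{10})(x_{00}-x_{01}).
\end{gather*}
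A difference $u$ is said to lie on the layer of its two entries. The regular and
modified \cite{NPCQ} and the Schwarzian \cite{Nij} equations are
\begin{gather}
(x_{22}-x_{01})u_{11}-(x_{21}-x_{00})u_{00}=c\Bigl(\frac1{u_{10}}-\frac1{u_{01}}\Bigr),
\label{R}\\
x_{22}\Bigl(\frac1{x_{12}}-\frac1{x_{21}}\Bigr)=R_{10}\frac{x_{10}}{x_{21}}
-R_{01}\frac{x_{01}}{x_{12}}+\kappa\frac{u_{00}}{x_{00}},\label{M}\\
\frac{x_{22}-x_{12}}{x_{22}-x_{21}}=\frac{x_{10}-x_{00}}{x_{01}-x_{00}}\cdot
\frac{u_{10}\,\cQ_{01}}{u_{01}\,\cQ_{10}}.\label{S}
\end{gather}
The modified Boussinesq equation is \eqref{M} with $\kappa=1$, and the other values
$\kappa\ne0$ give its deformation. The parameter $b_0$ that \cite{Hie} includes in
the regular equation is removed by a shift of $x$, which changes no degrees.
Equation \eqref{S} is the case $b_0=b_1=0$ of the Schwarzian equation of \cite{Hie}.
All three equations have the mirror symmetry $n\leftrightarrow m$,
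$P\leftrightarrow Q$.

\subsection{The degrees}

Let $\cD_3(k)=1$ if $3\mid k$ and $\cD_3(k)=0$ otherwise, and put
\[
\Delta=(1-s)(1-t),\qquad
M=\sum_{n,m\ge0}\Bigl(1+\min\bigl(n,m,\lfloor\tfrac{n+m}3\rfloor\bigr)\Bigr)s^nt^m .
\]

\begin{theorem}\label{T1}
For the three integrable equations the degrees are as follows, where $k\geq4$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&\text{regular}&\text{modified and Schwarzian}\\\hline
G_0&1+s^2t^2M&1+s^2t^2M\\
G_1&(1+st)M-(s+t)/\Delta&(1+s^2t^2)M+1-1/\Delta\\
G_2&(1+st)M-s-t&(1+s^2t^2)M+st/\Delta-s-t\\
G_3&M&M\\\hline
d_k^{\rm lin}&\frac12(k^2-3k+4)&\frac13[2k^2-6k+7-\cD_3(k)]\\
d_k^{\rm rat}&\frac13[4k^2-13(k-1)+(k-2)\cD_3(k-1)-\cD_3(k)]
&\frac13[4k^2-12k+11-2\cD_3(k)]
\end{array}
\]
\end{theorem}

The row $G_0$ says that $\deg_zx_{n,m}=\min(n-1,m-1,\lfloor(n+m-1)/3\rfloor)$ for
$n,m\ge2$. This row and the last two rows are the formulas fitted in \cite{Hie}.

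\begin{theorem}\label{T2}
Let $\kappa\ne0,1$ in \eqref{M}, and put
\[
\Phi=(1-s^2t)(1-st^2)-s-t+s^2t^2,\qquad \varphi=\Phi(w,w)=1-2w-2w^3+w^4+w^6 .
\]
Then
\begin{gather*}
G_0=1+\frac{s^2t^2}\Phi,\qquad G_1=\frac{1-s-t+s^2t^2}\Phi,\qquad G_3=\frac1\Phi,\\
G_2=\frac{1+s^2t^2+(s+t)(s+t-1-st-s^2t^2)}\Phi,\\
\sum d_k^{\rm lin}w^k=(1-w-w^2-3w^3+2w^4-w^5+w^6-w^7)/\varphi,\\
\sum d_k^{\rm rat}w^k=(1-w-w^2-3w^3+6w^4-w^5+2w^6-2w^7)/\varphi .
\end{gather*}
Both sequences are asymptotic to a positive multiple of $\lambda^k$, where
$\lambda=2.283\ldots$ is the largest root of
$\lambda^6-2\lambda^5-2\lambda^3+\lambda^2+1$. In particular, for $\kappa\neq0$ the
growth is polynomial if and only if $\kappa=1$.
\end{theorem}

From $k=4$ on, the two series have the coefficients $5,10,21,49,112,\dots$ and
$9,18,38,90,206,\dots$, in agreement with the non-integrable data in \cite{Hie}.

\section{Degree growth and singularities}\label{S:method}

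\subsection{Counting zeros and poles}

A \emph{divisor} $D$ is either an irreducible hypersurface in the initial values or
the locus where one initial value is $\infty$. We write $\deg_zD$ for the degree of
its equation in $z$, with $\deg_zD=1$ for $z=\infty$. The order $\ord f$ of a function
along $D$ can be computed on an arc, with parameter $\ep$, that crosses $D$
transversally at a generic point. A function of order zero is a \emph{unit}.

Identify the site $(n,m)$ with the monomial $s^nt^m$. The pattern of $D$ is recorded
in the series
\begin{gather*}
Z=\sum\max(\ord x_{n,m},0)\,s^nt^m,\qquad \Pi=\sum\max(-\ord x_{n,m},0)\,s^nt^m,\\
U=\sum\ord(x_{n,m-1}-x_{n-1,m})\,s^nt^m .
\end{gather*}
A rational function of $z$ has as many zeros as poles, and their number is its
degree. Hence, summing over all $D$ with weight $\deg_zD$,
\begin{equation}\label{count}
\sum Z=\sum\Pi=G_j,\qquad\sum U=0 .
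\end{equation}
For each equation we will find a linear combination $E$ of such series that vanishes
except on a short list of \emph{special} divisors. The other divisors are called
\emph{ordinary}. Summing $E$ then gives $G_j$.

The same count gives the total degree if we replace $\deg_zD$ by $\deg D$, and the
divisors $x=\infty$ by the single hyperplane at infinity. All sites of a layer have
the same total degree. We may therefore put $s=t=w$, let $w^k$ stand for layer $k$,
and take one divisor from each family of translates along the staircase.

Many patterns involve the cone $K=\mathbb N(2,1)+\mathbb N(1,2)$, with
$\mathbb N=\{0,1,\dots\}$. We use the same letter for its series, and put
\[
K=\frac1{(1-s^2t)(1-st^2)},\qquad L=\frac{K-1}{st}=(s+t-s^2t^2)K .
\]
If $x$ has simple poles with distinct residues on $K$, they contribute $-L$ to $U$.
The indicator function $\chi$ of $K$ satisfies
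\begin{equation}\label{chi}
\chi_{00}=\min(\chi_{21},\chi_{12}),\qquad \chi_{22}=\max(\chi_{10},\chi_{01}),
\end{equation}
the second identity failing only when $(2,2)$ is the vertex. We also have
\begin{equation}\label{MK}
\Delta M=(1-s^2t^2)K .
\end{equation}
Indeed, $M$ is the sum over $r\geq0$ of the series of the sets
$\{n,m\ge r,\ n+m\ge3r\}$. Such a set is the union of the quadrants with corners
$i(2,1)+i'(1,2)$, $i+i'=r$. Consecutive quadrants meet in the quadrants with corners
$(2,2)+i(2,1)+i'(1,2)$, $i+i'=r-1$, and this gives \eqref{MK}. It also shows that the
coefficient of $w^k$ in $M(w,w)$ is
\begin{equation}\label{Mk}
M_k=(q+1)(k+1-q),\qquad q=\lfloor k/3\rfloor\qquad(k\ge-3).
\end{equation}

\subsection{Excluding cancellations}

\begin{lemma}\label{L:gauss}
Suppose that on four consecutive layers
$x_q=\gamma_q+\ep^{-p_q}(X_q+O(\ep))$, where the $X_q$ are algebraically independent
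over the constants $\gamma_q$. Suppose that each equation for the next layer reads
\[
x_{22}-\gamma_{22}=\alpha\,(x_{00}-\gamma_{00})^{\pm1}+\beta ,
\]
where $\alpha,\beta$ depend on the three middle layers, the first term has pole order
$p_{22}$, and $\beta$ has pole order at most $p_{22}$. Then the hypothesis also holds
one layer higher.
\end{lemma}

\begin{proof}
By independence, the leading terms of a polynomial in the $x_q-\gamma_q$ do not
cancel. Hence $X_{22}=\bar\alpha X_{00}^{\pm1}+\bar\beta$, where $\bar\alpha\ne0$ and
$\bar\beta$ are rational in the $X_q$ of the middle layers. This change of variables
is birational.
\end{proof}

\begin{lemma}\label{L:col}
Let $D$ be $u=0$ on layer $0$ or $1$ or, for \eqref{M}, $x=\infty$ on layer $0$.
Along $D$ all values on layers $\ge2$ are finite, and any two of them that are
consecutive in a column are algebraically independent over the earlier columns. In
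particular no further zeros, poles or equalities between neighbours occur.
\end{lemma}

\begin{proof}
The statement holds on layers $2$ and $3$. Each equation gives $x_{22}$ as a M\"obius
function of $x_{20}$, with coefficients depending on $x_{21}$ and the earlier columns.
By induction this function is defined and not constant. For \eqref{R} this is because
$c\ne0$. For \eqref{M} it is because $x_{10}x_{11}\ne0$ and
$R_{10}=-Q+cx_{11}/u_{10}$. For \eqref{S} it is because $\cQ_{01}\ne0$, and
$\cQ_{10}=c(x_{21}-x_{11})(x_{10}-x_{11})\ne0$ at $x_{20}=x_{11}$. So the independence
passes from $(x_{20},x_{21})$ to $(x_{21},x_{22})$.
\end{proof}

The same proof, with no divisor, shows that all iterates are well defined.

We will often use the following remark. Suppose that a birational change of variables
and its inverse are both regular at the generic point of $D$. Then $D$ is also a
divisor in the new variables, with the same orders.

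\section{The Hirota bilinear form}\label{S:tau}

The Boussinesq equations are known to be reductions of the Hirota--Miwa equation and
to be linked by Miura transformations \cite{NPCQ,Nij,ZZN,vdK}. We verify below the
forms of these links that we need. Consider
\begin{equation}\label{HM}
\tau^j_{11}\tau^{j+1}_{00}=\tau^j_{01}\tau^{j+1}_{10}-\tau^j_{10}\tau^{j+1}_{01},
\qquad\tau^{j+3}_{n,m}=P^nQ^m\tau^j_{n,m}.
\end{equation}
Let $T$ be the torus of non-zero data $\tau^0,\tau^1,\tau^2$ on layers $1$ and $2$.
The first equation in \eqref{HM} is the octahedron recurrence. Each of its iterates
is a Laurent polynomial in the data on two consecutive layers \cite{FZ}. Hence every
$\tau^j_{n,m}$ with $n+m\geq1$ is regular on $T$. Part (a) of the next lemma is a
coprimeness property in the sense of \cite{KMMT}.

\begin{lemma}\label{L:tau}
Consider the $\tau^j_{n,m}$ with $j$ modulo $3$ and $n+m\ge1$.

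\emph{(a)} Along a divisor of $T$ at most one of them vanishes, and its order is one.

\emph{(b)} Let $b$ be a site on layer $3$, and blow up the subvariety
$\tau^j_b=\tau^{j+1}_b=0$ of $T$. Along the exceptional divisor exactly four of them
vanish, each with order one. They are $\tau^j_b$, $\tau^{j+1}_b$, $\tau^j_{b+(1,0)}$
and $\tau^j_{b+(0,1)}$.
\end{lemma}

\begin{proof}
Call a site regular if its three $\tau$'s are units. In (a), as long as all sites are
regular, the evolution is a local isomorphism of tori. So we may assume that the first
zero occurs on layer $3$. In both cases take $b=(2,1)$. Up to monomials,
$\tau^j_b=r_j-1$, where
$r_j=\tau^{j+1}_{20}\tau^j_{11}/(\tau^j_{20}\tau^{j+1}_{11})$ and $r_0r_1r_2=P/Q\neq1$.
These binomials are irreducible and distinct, for different $j$ and for different
sites. Thus the claims hold on layer $3$, and the equations of the divisor involve
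only columns $\le2$ and rows $\le1$.

Equation \eqref{HM} maps the vector $\tau_{n,m}=(\tau^0,\tau^1,\tau^2)_{n,m}$ linearly
to $\tau_{n,m+1}$. The determinant is $c\,\pi_{n-1,m+1}/\pi_{n-1,m}$, where
$\pi=\tau^0\tau^1\tau^2$. Therefore $\tau_{n,m}$ is the image of the initial vector
$\tau_{n,2-n}$ under a matrix that depends only on earlier columns. This matrix is
regular by the Laurent property, and its determinant is a unit times $\pi_{n-1,m}$.
We obtain the following rule.
\begin{quote}
If $n\ge3$ and $(n-1,m)$ is regular, then $(n,m)$ is regular, and the components of
$\tau_{n,m}$ are algebraically independent over the earlier columns.
\end{quote}
The mirror rule holds for rows $m\ge2$. Every site other than $b$ on a layer $\ge3$
has $n\ge3$ or $m\ge2$. By induction on the layer, only $(3,1)$ and $(2,2)$ remain
to be examined, and in case (b) also $(4,1)$, $(2,3)$ and $(3,2)$.

For $n=3,4$ the components of $\tau_{n,0}$ are independent over the earlier columns.
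So \eqref{HM} gives
\[
\ord\tau^j_{n,1}=\min(\ord\tau^j_{n-1,1},\ \ord\tau^{j+1}_{n-1,1}).
\]
This settles $(3,1)$ and $(4,1)$, and by symmetry $(2,2)$ and $(2,3)$. Finally,
$\tau^j_{32}$ is a linear form in $\tau^j_{30},\tau^{j+1}_{30},\tau^{j+2}_{30}$ whose
first and last coefficients are $\tau^{j+1}_{22}/\tau^{j+1}_{20}$ and
$\tau^j_{22}/\tau^{j+2}_{20}$. At least one of these is a unit, so $(3,2)$ is regular.
\end{proof}

Put $v=\tau^1/\tau^0$, $\omega=\tau^{-1}/\tau^0$ and
$W=\tau^0_{00}\tau^0_{11}/(\tau^0_{10}\tau^0_{01})$. The values of $\tau^0,v,\omega$
on layers $1,2$ are coordinates on $T$, and \eqref{HM} becomes
\begin{equation}\label{vw}
v_{10}-v_{01}=v_{00}W,\quad \omega_{01}-\omega_{10}=\omega_{11}W,\quad
Pv_{01}\omega_{10}-Qv_{10}\omega_{01}=v_{11}\omega_{00}W .
\end{equation}

\section{Degree growth of lattice Boussinesq equations}\label{S:int}

\subsection{Modified lattice Boussinesq equation}\label{S:mod}

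With $R$ formed from $v$, equations \eqref{vw} give
\[
v_{11}\omega_{00}=R_{00}v_{00}\omega_{10}-Qv_{10}\omega_{11}
=R_{00}v_{00}\omega_{01}-Pv_{01}\omega_{11}.
\]
Shift the first expression by $(0,1)$ and the second by $(1,0)$. This yields
\[
\omega_{01}-\omega_{10}=\omega_{11}\Bigl(R_{01}\frac{v_{01}}{v_{12}}
-R_{10}\frac{v_{10}}{v_{21}}\Bigr)
+\frac{v_{11}(Pv_{12}\omega_{21}-Qv_{21}\omega_{12})}{v_{12}v_{21}} .
\]
Using \eqref{vw} once more, we find that $x=v$ solves \eqref{M} with $\kappa=1$.

The special divisors are $x=\infty$ on layers $0$--$3$, $x=0$ on layers $0$--$2$, and
$u=0$ on layers $0$--$2$.

\paragraph{Confined patterns.}
Given $x$ on the staircase, we find $\omega$ on layers $1,2$ from
\begin{equation}\label{lift}
\omega_{10}=\omega_{01}-\frac{u_{00}}{x_{00}}\omega_{11},\qquad
Px_{11}\omega_{20}=Qx_{20}\omega_{11}+\frac{x_{21}u_{10}}{x_{10}}\omega_{10}.
\end{equation}
This is a linear recursion $(\omega_{01},\omega_{11})\mapsto(\omega_{10},\omega_{20})$
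along the staircase, with determinant $Qx_{20}/(Px_{11})$. Adjoin its two starting
values, and the $\tau^0$ on layers $1,2$, as new variables. Along an ordinary divisor
all coordinates of $T$ are then units. Conversely, \eqref{lift} returns $x_{00}$ and
$x_{21}$ by regular formulas, because $u_{00}$ and $u_{10}$ are units. So an ordinary
divisor is a divisor of $T$. We have $x=\tau^1/\tau^0$ and
$u_{00}=\tau^1_{00}\tau^0_{11}/(\tau^0_{10}\tau^0_{01})$. By Lemma~\ref{L:tau}(a) the
pattern is either empty or, for some site $b$, one of
\[
(Z,\Pi,U)=(0,\,b,\,b(1-s-t)),\qquad(Z,\Pi,U)=(b,\,0,\,bst).
\]
Both are annihilated by
\[
E=(1-s-t)\Pi+stZ-U,\qquad\text{and \eqref{count} gives}\quad \sum E=\Delta G_j .
\]
For the divisor $u_{10}=0$ on layer $2$ the same construction applies, except that
$x_{21}=\tau^1_{21}/\tau^0_{21}$ must be kept as an extra coordinate. Since
$\tau^0_{21}$ is a unit times $u_{10}$, this is the exceptional divisor of
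Lemma~\ref{L:tau}(b) with $j=0$.

\paragraph{Cones.}
This paragraph holds for every $\kappa\ne0$. We apply Lemma~\ref{L:gauss} with all
$\gamma_q=0$. Each $R$ is then a unit. The $\kappa$-term of \eqref{M} is of leading
order whenever $g:=\min(p_{21},p_{12})-p_{00}\ge0$, and in that case
\[
p_{22}=\max(p_{10},p_{01})+g .
\]
By \eqref{chi}, $p=\chi$ satisfies these conditions with $g=0$. So a pole on layer
$1$, $2$ or $3$ generates simple poles on $K$. For a zero at the origin, on layer $0$,
$1$ or $2$, take $p=-1$ at the origin, $p=1$ on $(2,2)+K$ and $p=0$ elsewhere. Then
$g=1$ for the stencil based at the origin, and $g=0$ for all others.

Together with Lemma~\ref{L:col} and \eqref{MK} this gives the following table. The
first four rows of $Z,\Pi,U$ are valid for all $\kappa\ne0$.
\begin{equation}\label{tab}
\begin{array}{l|c|c|c|c}
D&Z&\Pi&U&E\\\hline
x=\infty,\text{ layer }0&0&1&-s-t&1\\
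x=\infty,\text{ layers }1,2,3&0&K&-L&\Delta M\\
x=0,\text{ layers }0,1,2&1&s^2t^2K&-s^2t^2L&st+s^2t^2\Delta M\\
u=0,\text{ layers }0,1&0&0&b&-b\\
u=0,\text{ layer }2&0&b(s+t)&b(1-s^2-st-t^2)&-b\Delta
\end{array}
\end{equation}

\noindent$\bullet$ \textbf{Single $z$.} The variable $z$ occurs in two differences $u$,
which have $b=s$ and $b=t$. Adding the entries $E$ for layer $j$ gives the $G_j$ of
Theorem~\ref{T1}.

\noindent$\bullet$ \textbf{Linear initial values.} By homogeneity, all $x$ and $u$ have
simple poles at infinity. There $\Pi=1/(1-w)$ and $U=-w/(1-w)$, so $E=1$. Hence
\[
(1-w)^2\sum d_k^{\rm lin}w^k=1+(1+w+w^2)\bigl(w^2+w^4(1-w)^2M(w,w)\bigr)-w-w^2-w^3(1-w)^2 .
\]
For $k\ge4$ this gives $d^{\rm lin}_k=2k-4+M_{k-4}+M_{k-5}+M_{k-6}$.

\noindent$\bullet$ \textbf{Rational initial values.} By \eqref{rat},
$d_k^{\rm rat}=M_{k-1}+\dots+M_{k-6}-3$ for $k\geq4$.

Now insert \eqref{Mk}. For $k=3q,\,3q+1,\,3q+2$ we get $d_k^{\rm lin}=6q^2-6q+2$,
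$6q^2-2q+1$, $6q^2+2q+1$, and $d_k^{\rm rat}=2d_k^{\rm lin}-1$. These are the stated
formulas.

\subsection{Regular lattice Boussinesq equation}

Let $v$ solve \eqref{M} with $\kappa=1$, let $R$ be formed from $v$, and define $x$ by
\begin{equation}\label{miura}
u_{00}=x_{10}-x_{01}=\frac{v_{10}-v_{01}}{v_{00}}=W,\qquad
h_{00}:=x_{21}-x_{00}=\frac{v_{21}+R_{00}v_{00}}{v_{11}} .
\end{equation}
The compatibility condition $h_{10}-h_{01}=u_{21}-u_{00}$ is exactly \eqref{M}. So $x$
exists, up to one additive constant for each class of $n+m$ modulo $3$. Eliminating
$v_{22}$ by \eqref{M} gives
\[
v_{11}(h_{01}u_{11}-h_{00}u_{00})=(R_{10}+Q)v_{10}-(R_{01}+P)v_{01}
=cv_{11}\Bigl(\frac1{u_{10}}-\frac1{u_{01}}\Bigr),
\]
which is \eqref{R}.

The special divisors are $x=\infty$ on layers $0$--$3$ and $u=0$ on layers $0$--$2$.
We use
\[
E=\Delta\Pi-U,\qquad \sum E=\Delta G_j .
\]
By Lemma~\ref{L:col}, $E=-b$ for $u=0$ on layers $0,1$.

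\paragraph{Confined patterns.}
Given $x$ on the staircase, \eqref{miura} is the linear recursion
\[
Qv_{10}=Pv_{01}+u_{00}(v_{21}-h_{00}v_{11}),\quad
v_{20}=v_{11}+u_{10}v_{10},\quad v_{30}=v_{21}+u_{20}v_{20},
\]
with determinant $P/Q$, together with $v_{00}=(v_{10}-v_{01})/u_{00}$. Adjoin its three
starting values as new variables. Along an ordinary divisor, and along $u=0$ on layer
$2$, all $v$ on the staircase are then units. The inverse \eqref{miura} is regular if
we carry the additive constants along as extra coordinates, which does not affect
Lemma~\ref{L:tau}. As in Section~\ref{S:mod}, we thus arrive at cases (a) and (b) of
that lemma.

Since $u=W$, we have $U=\Delta\sum\ord\tau^0_{n,m}\,s^nt^m$. Far to the left and to the
right on each layer, $x$ is finite, because it does not involve the variables of $D$.
So the poles of $x$ can be read off from those of $u$. In case (a) the pattern is
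empty or has $U=b\Delta$ and $\Pi=b$, so $E=0$. In case (b) we have $U=b(1+s+t)\Delta$
and $\Pi=b(s+t)$, so $E=-b\Delta$.

\paragraph{Cones.}
Write \eqref{R} as
\begin{equation}\label{R2}
x_{22}u_{11}+x_{00}u_{00}=x_{21}x_{10}-x_{12}x_{01}+\frac c{u_{10}}-\frac c{u_{01}} .
\end{equation}
To apply Lemma~\ref{L:gauss}, we check that the two terms on the left have the same
pole order and that no term on the right exceeds it. By mirror symmetry it suffices to
consider $x_{21}x_{10}$ and $1/u_{10}$. Adding a constant to all layers of one class
modulo $3$ is a symmetry. We may therefore let one chosen initial value be of order
$\ep$ without changing $\Pi$ or $U$.

\emph{Pole at the origin, on layer $3$.} Take $\gamma=0$ and
$p_{00}=\chi_{00}-\chi_{11}$. The chosen initial value is $x_{-1,-1}$. By \eqref{chi},
$u_{00}$ has pole order $\chi_{22}-\chi_{00}$. Both terms on the left of \eqref{R2}
then have pole order $\chi_{22}-\chi_{11}$. Both $x_{21}x_{10}$ and $1/u_{10}$ have pole
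order $\chi_{10}-\chi_{32}$, which is not larger. Thus
\[
\Pi=K,\qquad U=stK-L,\qquad E=\Delta M .
\]

\emph{Pole at the origin, on layer $1$.} On the two rays $(1,0)+\mathbb N(2,1)$ and
$(0,1)+\mathbb N(1,2)$ take $p=-1$, with $\gamma$ equal to a generic constant on each
ray. Elsewhere take $\gamma=0$ and $p_{00}=\chi_{00}-\chi_{-1,-1}$. The chosen initial
value is $x_{11}$. Now $u_{00}$ has pole order $\chi_{22}-\chi_{-2,-2}$.

If neither $x_{00}$ nor $x_{22}$ lies on a ray, then $\chi_{00}=\chi_{33}$ and
$\chi_{-2,-2}=\chi_{11}$. Both terms on the left of \eqref{R2} have pole order
\[
(\chi_{00}-\chi_{11})+(\chi_{22}-\chi_{-1,-1})\ \ge\ \chi_{00}-\chi_{11}.
\]
The pole orders of $x_{21}x_{10}$ and $1/u_{10}$ are $\chi_{21}-\chi_{0,-1}$ and
$\chi_{-1,-2}-\chi_{32}$, and both are at most $\chi_{00}-\chi_{11}$.

For the first ray we use the form \eqref{R}; the second ray is its mirror image. If
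$x_{22}$ is on the ray, so is $x_{01}$. Here $u_{11}$ has a simple pole and
$u_{00},u_{10},u_{01}$ are units. If $x_{00}$ is on the ray, so is $x_{21}$. Here
$x_{01}=O(\ep)$, the differences $u_{10},u_{01}$ have simple poles, and $u_{00},u_{11}$
are units. In both cases $x_{22}-\gamma_{22}$ is $O(\ep)$ and the term containing
$x_{00}-\gamma_{00}$ has order exactly one. So Lemma~\ref{L:gauss} applies throughout,
and
\[
\Pi=K,\qquad U=s^3t^3K-L,\qquad E=(1+st)\Delta M .
\]

\emph{Pole on layer $2$ or $0$.} The first step is a local isomorphism. It turns a pole
on layer $2$ into the preceding case, with the same $E$. It turns a pole on layer $0$
into a pole at $(2,2)$ on the top layer, so that $E=1+st+s^2t^2\Delta M$.

\medskip
\noindent$\bullet$ \textbf{Single $z$.} Adding these contributions gives the stated $G_j$.

\noindent$\bullet$ \textbf{Linear initial values.} At infinity Lemma~\ref{L:gauss}
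applies to \eqref{R2} with $p\equiv1$, so $E=1-w+w/(1-w)$. Adding $-w-w^2-w^3(1-w)^2$,
we get
\[
(1-w)^2\sum d_k^{\rm lin}w^k=1-w+3w^4+\frac{w^6}{1-w}.
\]
Hence $d_k^{\rm lin}=\frac12(k^2-3k+4)$ for $k\geq4$.

\noindent$\bullet$ \textbf{Rational initial values.} By \eqref{rat}, for $k\geq4$,
\[
d_k^{\rm rat}=M_{k-1}+M_{k-2}+2M_{k-3}+2M_{k-4}-2(k-1).
\]
For $k=3q,\,3q+1,\,3q+2$ this equals $12q^2-13q+4$, $12q^2-4q+1$, $12q^2+3q+1$, as stated.

\subsection{Schwarzian lattice Boussinesq equation}

By \eqref{vw} the relations
\begin{equation}\label{edge}
x_{10}-x_{00}=v_{00}\omega_{10},\qquad x_{01}-x_{00}=v_{00}\omega_{01}
\end{equation}
are compatible, and they imply
\begin{equation}\label{diag}
u_{00}=-\frac{\tau^1_{00}\tau^{-1}_{11}}{\tau^0_{10}\tau^0_{01}},\qquad
\cQ_{00}=v_{11}\omega_{00}u_{00}.
\end{equation}
Both sides of \eqref{S} therefore equal $v_{12}/v_{21}$.

Equation \eqref{S} is M\"obius invariant, so we count coincidences instead of poles.
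Let the coefficients of $s^nt^m$ in $H$, $V$, $J$ be the multiplicities along $D$ of the
equalities
\[
x_{n-1,m}=x_{n,m},\qquad x_{n,m-1}=x_{n,m},\qquad x_{n,m-1}=x_{n-1,m}
\]
in $\mathbb P^1$. For this purpose we put independent constants on layer $-1$. Two
distinct rational functions of degrees $d$ and $d'$ coincide $d+d'$ times. Hence
$\sum H=(1+s)G_j$, $\sum V=(1+t)G_j$ and $\sum J=(s+t)G_j$. It follows that
\[
E=\frac{t(1-s)H-s(1-t)V}{t-s}-J\qquad\text{satisfies}\qquad\sum E=\Delta G_j .
\]
The special divisors are the equalities of two initial values along an edge, and $u=0$
on layers $0$--$2$. A divisor $x=\infty$ becomes $x=0$ under $x\mapsto1/x$, so it needs
no separate treatment.

\paragraph{Confined patterns.}
The staircase determines $v,\omega$ on layers $1,2$, up to three multiplicative
constants. We use \eqref{edge} on the edges between these layers, together with
\[
\frac{\omega_{10}}{\omega_{01}}=\frac{x_{10}-x_{00}}{x_{01}-x_{00}},\qquad
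\frac{v_{20}}{v_{11}}=\frac{x_{21}-x_{20}}{x_{21}-x_{11}} .
\]
Adjoin these constants and $\tau^0$ as new variables. Along an ordinary divisor all
coordinates of $T$ are units, and the same formulas return $x$ regularly, up to an
additive constant. So Lemma~\ref{L:tau}(a) applies. By \eqref{edge} and \eqref{diag}:
\begin{itemize}
\item a zero of $\tau^1_b$ gives $(H,V,J)=(bs,bt,bst)$;
\item a zero of $\tau^{-1}_b$ gives $(H,V,J)=(b,b,b)$;
\item a zero of $\tau^0_b$ gives an isolated pole and no coincidence.
\end{itemize}
In each case $E=0$. For $u_{10}=0$ on layer $2$ we must keep
$\omega_{21}=(x_{21}-x_{11})/v_{11}$ as an extra coordinate. This is
Lemma~\ref{L:tau}(b) with $j=-1$. It gives $(H,V,J)=(bt,bs,b)$, and so $E=-b\Delta$. For
$u=0$ on layers $0,1$, Lemma~\ref{L:col} gives $E=-b$.

\paragraph{Rays.}
At the generic point of an edge divisor all $u$ and $\cQ$ on the staircase are units.
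So \eqref{S} is an invertible M\"obius relation between $x_{00}$ and $x_{22}$, and the
divisor is again an edge divisor on the next staircase. An edge on the upper three
layers stays in place, while $x_{10}=x_{00}$ is replaced by $x_{22}=x_{12}$. A horizontal
coincidence therefore repeats with period $(1,2)$, a vertical one with period $(2,1)$,
and no others occur.

For $j\ge1$ the two edges ending at $z$ give $H=1/(1-st^2)$ and $V=1/(1-s^2t)$. Together
they contribute $E=\Delta M$. For $j=0$ they give $H=V=1$ and $E=1$. For $j\le2$ the two
edges starting at $z$ give $H=s/(1-st^2)$ and $V=t/(1-s^2t)$. Together they contribute
$E=st+s^2t^2\Delta M$.

\medskip
\noindent$\bullet$ \textbf{Single $z$ and rational initial values.} The contributions
are exactly those in \eqref{tab}. So $G_j$ and $d_k^{\rm rat}$ are those of the modified
equation.

\noindent$\bullet$ \textbf{Linear initial values.} An iterate is a ratio $N/N'$ of
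coprime homogeneous polynomials of degrees $d=d_k^{\rm lin}$ and $d-1$. Let $e_q$ be its
degree in $x_q$. Invert all variables and multiply $N,N'$ by $\prod x_q^{e_q}$. The
resulting polynomials are again coprime, and by M\"obius invariance their ratio is
$N'/N$. Hence $\sum e_q-d=d-1$, that is, $d_k^{\rm rat}=2d_k^{\rm lin}-1$. This completes
the proof of Theorem~\ref{T1}.

\section{Degree growth in the non-integrable case}\label{S:non}

Now let $\kappa\ne0,1$ in \eqref{M}, with the same special divisors as in
Section~\ref{S:mod}. Suppose that all $x$ and $u$ on four consecutive layers are units.
Then $x_{22}$ is an invertible affine function of $1/x_{00}$, so a divisor remains a
divisor on the next four layers. Hence an ordinary divisor either has an empty pattern,
or at some stage it becomes $u=0$ or $x=0$ on the top layer. Only these two patterns and
the last row of \eqref{tab} remain to be determined.

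\begin{proposition}\label{P}
Let $\kappa\ne0,1$. After a translation of the lattice, let $D$ be
\begin{center}
\emph{(I)} $u_{-1,-1}=0$ on layer $3$,\quad \emph{(II)} $x_{-1,-1}=0$ on layer $3$,\quad or
\quad\emph{(III)} $u_{0,0}=0$ on layer $2$.
\end{center}
Then $\Pi=K$ and $U=1-L$ in cases \emph{(I)} and \emph{(II)}. In case \emph{(III)},
$\Pi=K-1$ and $U=st+s+t-L$.
\end{proposition}

The proof is given in the Appendix. Since $\Phi K+L=1$, the combination
\[
E=\Phi\Pi-U,\qquad\sum E=\Phi G_j,
\]
vanishes on all ordinary divisors. On the five kinds of special divisor, in the order of
\eqref{tab}, it takes the values
\[
\Phi+s+t,\qquad1,\qquad s^2t^2,\qquad-b,\qquad b\,(s+t-1-st-s^2t^2).
\]
Adding them gives the $G_j$ of Theorem~\ref{T2}, and \eqref{rat} gives $d_k^{\rm rat}$.
The hyperplane at infinity contributes $(\varphi+w)/(1-w)$, so that
\[
\varphi\sum d_k^{\rm lin}w^k=\frac{\varphi+w}{1-w}+w^4(1+w+w^2)-w-w^2+w^3(2w-1-w^2-w^4).
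\]
This is the stated numerator. Finally,
\[
\varphi=(1-w^3)^2\Bigl(1-\sum_{i\ge0}(i+2)w^{3i+1}\Bigr).
\]
The series has positive coefficients. Hence $\varphi$ has a unique zero of least
modulus, and this zero $w_0=1/\lambda=0.4379\ldots$ is simple. The two numerators are
about $0.18$ and $0.33$ at $w_0$, so they do not vanish there. This proves
Theorem~\ref{T2}.

\section{Discussion}

The period $3$ in the degree sequences comes from the cone $K$, which meets every third
layer. The modified and Schwarzian equations have quite different patterns, cones of
poles for one and rays of coincidences for the other. Their degrees agree because the
contributions $E$ agree term by term.

For $\kappa=1$ only special divisors generate cones, and the equation for the degrees
has the operator $(1-s)(1-t)$. For $\kappa\ne0,1$ every new singularity generates a cone,
and the operator becomes $\Phi$. This is why the entropy does not depend on the size of
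the deformation.

We have not treated the Schwarzian equation with $(b_0,b_1)\ne(0,0)$, its generalization
in \cite{ZZN}, or the two bilinear examples of \cite{Hie}. The exact growth rate of the
deformed regular equation, estimated as $1.958$ in \cite{Hie}, is also left open here.

\section*{Appendix}
\subsection*{The unconfined patterns}

We prove Proposition~\ref{P} by induction on the layer. Let $\ep$ be $u_{-1,-1}$,
$x_{-1,-1}$ or $u_{0,0}$ in the three cases. Let $C$ be the set of sites with $n\le2m$
and $m\le2n$, so that $K=\{(n,m)\in C:3\mid n+m\}$. Indices with a comma are absolute.
Indices without a comma refer to the stencil under discussion.

\paragraph{The vertex.}
In case (I) the right side of \eqref{M} for $x_{0,0}$ is a unit, so $x_{0,0}$ has a
simple pole.

In case (II) both $x_{0,-1}$ and $x_{-1,0}$ equal $-R_{-2,-2}x_{-2,-2}+O(\ep)$. Their
difference has order exactly one, because the $\ep$-term of $x_{0,-1}$ involves
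$x_{0,-3}$, which does not occur in $x_{-1,0}$. The right side of \eqref{M} for $x_{0,0}$
tends to $(\kappa-1)u_{-2,-2}/x_{-2,-2}\ne0$. So $x_{0,0}$ again has a simple pole.

In case (III) the values $x_{0,0}$ and $x_{1,1}$ are initial.

\paragraph{Outside the cone.}
Consider a computed site with $n\ge1$ and $n>2m$. In its stencil $x_{10}$ and $x_{11}$
are units, while $1/x_{12}$, $u_{00}/x_{00}$ and $R_{01}x_{01}/x_{12}$ are finite. The
factor $R_{01}$ has a pole only for the site $(1,0)$ in cases (I) and (II), and there
$x_{12}$ is the pole at the vertex. So the proof of Lemma~\ref{L:col} applies. These
values are units, transcendental over the earlier columns.

We call the value just below $C$ in a column the \emph{input} of that column. The inputs
of the rows are defined by mirror symmetry. In case (III) we instead take $x_{1,1}$ as
the input of both column $1$ and row $1$. Ordering the inputs by layer shows that they
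are algebraically independent over the leading coefficients at the sites with $n,m\le0$
and, in case (III), over $x_{1,0}$. We regard those coefficients as constants.

\paragraph{Inside the cone.}
On the layers with $3\mid n+m$, let $X$ be the coefficient of $1/\ep$ in $x$, which is
zero outside $C$. On the other layers let $X$ be the value at $\ep=0$. Equation \eqref{M}
is invariant under a rescaling of all layers in one class modulo $3$. So the $X$ satisfy
\eqref{M} at the sites of $C$, apart from the first few, which are treated below.

Take a computed site of $C$ other than the vertex, label it $(2,2)$, and put
$\xi=X_{21}$, $\eta=X_{12}$. Let $F$ be the field generated by the constants and the
inputs of the earlier columns and rows. We claim that
\begin{equation}\label{form}
X_{22}=\frac{\Lambda\xi\eta+B\eta-B'\xi}{\xi-\eta},\qquad\Lambda,B,B'\in F,\qquad
(\Lambda,\Gamma)\ne(0,0),\quad\text{where }\Gamma=B-B'.
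\end{equation}
The last condition makes $X_{22}$ a non-constant M\"obius function of $\xi$ and of $\eta$,
hence of the inputs of its own column and row. It follows that $X_{22}\ne0$ and that no
leading coefficient of a difference $u$ cancels. So the claim implies the proposition.

From \eqref{form} we get
\begin{equation}\label{lines}
R_{11}+P=\frac{c\,(X_{22}+B)}{\Lambda\eta+\Gamma},\qquad
R_{11}+Q=\frac{c\,(X_{22}+B')}{\Lambda\xi+\Gamma}.
\end{equation}
Apply the first identity at the site below and the second at the site to the left. This
gives $R_{10}=\alpha\xi+\beta$ and $R_{01}=\alpha'\eta+\beta'$ with coefficients in $F$.
If the site below is not in $C$, there are two possibilities. For $n=2m$ we have
$X_{10}=0$, and $R_{10}$ is not needed. For $n=2m-1$ we have $X_{20}=0$, so that
$(\alpha,\beta)=(0,-P)$. The left boundary is the mirror image. In all cases \eqref{M}
takes the form \eqref{form}, with
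\[
\Lambda=\alpha X_{10}-\alpha'X_{01}+\kappa\frac{X_{10}-X_{01}}{X_{00}},\qquad
B=\beta X_{10},\qquad B'=\beta'X_{01}.
\]

The first sites are as follows. In cases (I) and (II) the $\kappa$-term at the site
$(1,1)$ is a constant, $(\beta,\beta')=(-P,-Q)$, and $\Gamma=-cX_{0,-1}\ne0$. In case
(III) put $\rho=c\,x_{0,0}x_{1,0}$. Then $(\Lambda,B,B')$ equals $(0,0,\rho)$ at $(2,1)$
and $(0,\rho,0)$ at $(1,2)$. At $(2,2)$ the $\kappa$-term is a constant times $\ep$, and
\eqref{lines} gives $(\beta,\beta')=(-P,-Q)$. So there $\Gamma=-c\,x_{1,0}\ne0$.

It remains to prove that $(\Lambda,\Gamma)\ne(0,0)$ at the later sites. Up to mirror
symmetry there are three cases. In each of them the unindexed quantities belong to the
site labelled $(2,2)$, and $X=X_{22}$. The indices $1,2,3$ refer to the sites labelled
$(3,2)$, $(2,3)$, $(3,3)$. Quantities with index $1$ lie in $F(\xi)$, and those with
index $2$ lie in $F(\eta)$.

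\emph{Interior sites, $n\le2m-2$ and $m\le2n-2$.} Label the site $(3,3)$. By \eqref{lines},
\begin{align}
\Lambda_3&=\frac{c\,\xi}{\Lambda_1X+\Gamma_1}-\frac{c\,\eta}{\Lambda_2X+\Gamma_2}
+\kappa\frac{\xi-\eta}{X_{11}},\label{L3}\\
\Gamma_3&=Q\eta-P\xi+\frac{c\,\xi B_1}{\Lambda_1X+\Gamma_1}
-\frac{c\,\eta B_2'}{\Lambda_2X+\Gamma_2}.\label{G3}
\end{align}
Suppose that both vanish. Let $\xi\to\eta$, so that $X\to\infty$. If
$\Lambda_1\Lambda_2\ne0$, then $\Gamma_3\to-c\eta\ne0$. If exactly one of
$\Lambda_1,\Lambda_2$ vanishes, then $\Lambda_3$ has a non-zero limit. Hence
$\Lambda_1=\Lambda_2=0$.

The variables now separate in \eqref{L3} and \eqref{G3}. Therefore
\[
\xi\Bigl(\frac c{\Gamma_1}+\frac\kappa{X_{11}}\Bigr)\in F,\qquad
\xi\Bigl(\frac{cB_1}{\Gamma_1}-P\Bigr)\in F .
\]
As $\xi\to\infty$ this gives $\Gamma_1\to-cX_{11}/\kappa$ and $B_1\to-PX_{11}/\kappa$, so
that $B_1'\to-QX_{11}/\kappa$. On the other hand, \eqref{lines} gives
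$B_1'=X_{11}\bigl(-Q+cB'/(\Lambda\xi+\Gamma)\bigr)$. Together with the mirror argument we
obtain
\[
\lim_{\xi\to\infty}\frac{cB'}{\Lambda\xi+\Gamma}=Q\Bigl(1-\frac1\kappa\Bigr),\qquad
\lim_{\eta\to\infty}\frac{cB}{\Lambda\eta+\Gamma}=P\Bigl(1-\frac1\kappa\Bigr).
\]
Subtracting, we find that $1-1/\kappa$ equals $0$ if $\Lambda\ne0$ and $1$ if
$\Lambda=0$. Both are impossible.

\emph{Sites with $n=2m-1$.} Label the site $(3,3)$. Since $(\alpha,\beta)=(0,-P)$,
formulas \eqref{L3} and \eqref{G3} hold with the fractions of index $1$ omitted. Let
$\xi\to\eta$. If $\Lambda_2\ne0$, then $\Gamma_3\to-c\eta\neq0$. If $\Lambda_2=0$, then
$\Lambda_3\to-c\eta/\Gamma_2\ne0$.

\emph{Sites with $n=2m$.} Label the site $(3,2)$. The site $(2,2)$ then lies on the line
$n=2m-1$, so $B=-PX_{10}$. By \eqref{lines},
\[
\Lambda_1=-X_{11}\Bigl(\frac c{\Lambda\xi+\Gamma}+\frac\kappa{X_{10}}\Bigr),\qquad
\Gamma_1=X_{11}\Bigl(Q-\frac{cB'}{\Lambda\xi+\Gamma}\Bigr).
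\]
If both vanish, then $\Lambda=0$, $\Gamma=-cX_{10}/\kappa$ and $B'=Q\Gamma/c$. Hence
$B=-PX_{10}/\kappa$, which forces $\kappa=1$. This contradiction completes the proof.
\qed

\end{document}
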